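# Short proofs of the Kontsevich–Loday–Quillen–Tsygan cube and of open–closed formality

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of Ulmer's thesis is a commutative cube of Beilinson–Drinfeld (BD) and shifted Poisson algebras. It relates graph complexes, cyclic $A_\infty$-categories and the Loday–Quillen–Tsygan (LQT) map. We derive it from two short lemmas about gluing. We also derive the second main result of the thesis, open–closed formality, from one conjugation. Some clauses of the printed cube theorem are false as stated; we give counterexamples and prove corrected versions.

## 1. Results

Let $k$ have characteristic zero. Let $\mathcal C$ be a cyclic $A_\infty$-category of odd dimension $d$, with finitely many objects and finite-dimensional Hom spaces. As in [U], an essentially finite category is first replaced by a finite skeleton. Put $A=\bigoplus\mathcal C(\lambda,\lambda')$ and fix $N\ge1$. Consider the square

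$$
\begin{array}{ccc}
\mathcal F&\xrightarrow{\ L\ }&\mathcal O\\
\rho\uparrow\ \ &&\ \ \uparrow\theta\\
s\mathcal{RG}&\xleftarrow{\ \pi\ }&s\mathcal G' .
\end{array}
$$

Here $\mathcal F$ consists of products of cyclic words over $k[[\gamma]]$, and $\mathcal O=C^*(\mathfrak{gl}_NA)[[\hbar]]$. The stable ribbon graph complex is $s\mathcal{RG}$. The complex $s\mathcal G'$ is the part of the stable graph complex $s\mathcal G$ on which the formula of [U] for $\pi$ applies. The map $L$ is the LQT map, and $\rho,\theta$ are Kontsevich's cocycle constructions [K]. All are defined below.

**Theorem 1** (the main theorem of [U, §11]; Theorems E, I, J there).

**(a)** *Let $I$ be a quantization of $\mathcal C$. Then $LI$ is a quantization of $\mathfrak{gl}_NA$, and $\rho:s\mathcal{RG}\to\mathcal F$ and $\theta:s\mathcal G\to\mathcal O$ are BD maps. The maps $L,\pi$ preserve differentials and brackets, match $\gamma$ with $\hbar^2$, and satisfy*
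$$L(ab)=\hbar\,L(a)L(b),\qquad \pi(\hbar fg)=\pi(f)\pi(g),\qquad L\rho\pi=\theta .$$
*All this persists after twisting the corners by $I$, $LI$ and the sums of one-vertex graphs without edges.*

**(b)** *For every $\mathcal C$, the twisted tree and ribbon tree complexes, the symmetric algebra on cyclic cochains, and $C^*(\mathfrak{gl}_NA)$ form a commutative square of $(d-2)$-shifted Poisson algebras. Given $I$, the dequantization maps join it to the twisted square of (a) in a commutative cube.*

**(c)** *For graphs whose vertices have no defects, the untwisted square of (a) exists and has the same properties without any quantization.*

**Theorem 2** (Theorem K of [U]). *Let $\mathcal C$ be any cyclic $A_\infty$-category with a splitting of the noncommutative Hodge filtration. For every BD algebra $\mathcal W=\mathcal W_0[[\gamma]]$, in particular for the open algebra $\mathcal F^o(\Lambda)$ of any set of objects $\Lambda$, there is an $L_\infty$-isomorphism*
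$$\mathcal F^c(\mathcal C)\otimes\mathcal W\rightsquigarrow\mathcal F^c(\mathcal C)^{Triv}\otimes\mathcal W .$$

Theorem 1 differs from the printed statement in the domain of $\pi$ and in keeping constants in the classical corners. The thesis also asserts functoriality, independence of the skeleton and a quantum large $N$ limit. Section 6 shows that the two changes are necessary and that those three assertions fail as printed. It then proves correct naturality and large $N$ statements.

**Previous work.** The only proofs I know are Ulmer's. His cube theorem [U, §§6–11] builds on the one-object quantized LQT theorem of Ginot, Gwilliam, Hamilton and Zeinalian [GGHZ]. It treats the two kinds of graphs separately, checks each operation by cases, and uses Hamilton's identities for matrix tensors. His formality theorem [U, §12] uses the closed formality theorem of Căldăraru and Tu [CT], together with a vertex-splitting bijection of graphs.

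**What is new.** The contribution is the proofs and the corrections.

- Graph cochains are treated as functions on labelled graphs. One computation then covers both kinds of graphs, with no automorphism counts.
- One trace identity proves both that $L$ is a chain map and that the square commutes.
- Compatibility with brackets is automatic, and the other five faces come from a grading.
- Theorem 2 needs neither graphs nor the closed formality theorem.

No lemma of [U] or [GGHZ] is used.

The tools are classical: labelled structures [J], 't Hooft's boundary indices [tH], and the gluing viewpoint of Getzler–Kapranov and Barannikov [GK, Bar]. Ulmer suggests in [U, §3] that this viewpoint should explain his square. Hamilton [H] proves a related compatibility for renormalization group flow. Section 5 adapts the exponential arguments of Costello [C] and Fiorenza–Manetti [FM], using cumulants as in Bandiera [Ban].

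## 2. Definitions

We follow the Koszul sign rule. Since $d$ is odd, the shifts by multiples of $3-d$ in [U] do not affect signs. We check integer degrees in §4.

Write $\mu$ for $\gamma$ or $\hbar$. Our BD algebras are graded commutative $k[[\mu]]$-algebras without $\mu$-torsion, with an odd operator $D$ such that $D^2=0$ and
$$D(ab)=(Da)b+(-1)^{|a|}a\,Db+\mu\{a,b\}\tag{1}$$
for a biderivation $\{\,,\}$. Expanding $D^2$ on products of two and three elements gives the shifted dg Lie axioms. By (1), *a multiplicative chain map preserves brackets*. If $S$ is even and $DS+\frac12\{S,S\}$ is central, then $D+\{S,-\}$ is again a BD differential, the *twist* by $S$.

### Types and gluing

Let $H$ be a finite set.

- A *ribbon type* on $H$ is a connected compact oriented surface with nonempty boundary, with disjoint boundary intervals labelled by $H$. Each *free boundary* (an arc or circle of the remaining boundary) is coloured by an object of $\mathcal C$. Types are taken up to homeomorphism. The *loop number* is $o=1-\chi$.
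- A *plain type* on $H$ is just a loop number $o\ge0$.

A *configuration* $x$ on $H$ is a finite disjoint union of types of one kind, whose label sets partition $H$.

For a pair $e\subset H$, we define $x/e$ by gluing. In the ribbon case we glue the two intervals, which is allowed only if the adjacent colours match. In the plain case we merge two types and add their loop numbers, or raise $o$ by one if $e$ lies in a single type. Sums over $e$ always run over allowed pairs.

Gluings along disjoint pairs commute. Remembering only loop numbers gives a map $x\mapsto\bar x$ from ribbon to plain configurations. It commutes with gluing, because gluing lowers $\chi$ by one.

By the classification of surfaces, a ribbon type records the cycles, colours, genus defect and boundary defects of a vertex in [U, §9.1]. Gluing is the contraction rule given there.

### Observables

Put $U_{\lambda\lambda'}=\mathcal C(\lambda,\lambda')^\vee[-1]$, with differential $d_0$, and $U=\bigoplus U_{\lambda\lambda'}$. The inverse pairing $\omega$ is odd, graded symmetric and $d_0$-closed. The space $U_N=U\otimes M_N(k)^\vee$ is spanned by entries $u_{ij}$, with
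$$\omega(u_{ij},v_{lm})=\omega(u,v)\,\delta_{im}\delta_{jl}.$$

For a ribbon configuration $x$, let $U_x=\bigotimes_{h\in H}U_{\lambda\lambda'}$, where $\lambda,\lambda'$ are the colours before and after $h$. For a plain one, let $U_x=U_N^{\otimes H}$. The contractions $\omega_e:U_x\to U_{x/e}$ anticommute with each other and with $d_0$.

For a type $p$ and $t\in U_p$, define an *observable* $[p;t]$ as follows.

- In the ribbon case, it is $\gamma^{\mathrm{genus}}$ times the product of the cyclic words read from $t$ along the boundary circles. An empty circle of colour $\lambda$ gives the empty word $\nu_\lambda$.
- In the plain case, it is $\hbar^o$ times the image of $t$ in $\operatorname{Sym}U_N$.

For a configuration, $[x;t]$ is the product over its types.

Formal sums of ribbon observables form $\mathcal F$, and those of plain observables form $\mathcal O$. As a vector space, each is $\prod_n\big(\prod_{p\text{ on }\{1,\dots,n\}}U_p\big)_{S_n}$. The differential is $D=d_0+\Delta$, where
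$$\Delta[x;t]=\sum_e\mu^{\epsilon(e)}[x/e;\omega_et].\tag{2}$$
Here $\epsilon(e)=1$ if $e$ joins different types, and $\epsilon(e)=0$ otherwise.

For a single type, (2) is the definition of Ulmer's $\nabla+\gamma\delta$, respectively of $\hbar$ times the BV Laplacian. The general case follows. Indeed, the ribbon product is connected sum, so gluing two different summands creates a handle; and a plain self-gluing raises $o$ by one. Anticommutation gives $D^2=0$, and (2) gives (1).

### Graph cochains

A type is *stable* if $H\neq\emptyset$ and $2o-2+|H|>0$. A *graph* $\Gamma=(x,E)$ is a nonempty configuration $x$ of stable types, its vertices, together with a sequence $E$ of disjoint allowed pairs, its edges. The other labels are its legs. Let $c(\Gamma)$ be the number of connected components. Contracting and cutting an edge give
$$\Gamma/e=(x/e,\,E-e),\qquad\Gamma\setminus e=(x,\,E-e).$$

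A *cochain* is a $k[[\mu]]$-valued function on graphs that is invariant under relabelling and alternating in $E$. We set $f(\Gamma/e)=0$ if contraction leaves a vertex without labels. Define
$$(fg)(\Gamma)=\sum_{\Gamma=\Gamma_1\sqcup\Gamma_2}\pm f(\Gamma_1)g(\Gamma_2),$$
$$(\partial f)(\Gamma)=\sum_{e\in E}\pm f(\Gamma/e),\qquad(\kappa f)(\Gamma)=\sum_{e\in E}\pm\mu^{\epsilon(e)}f(\Gamma\setminus e).$$
The signs are those of the edge shuffle and of moving $e$ to the front. Here $\epsilon(e)=c(\Gamma\setminus e)-c(\Gamma)$.

Put $D=\kappa-\partial$. Operations on distinct edges commute, and the total power of $\mu$ is the total increase in $c$. So the terms of $D^2$ cancel in pairs. Relation (1) holds, with $\{f,g\}(\Gamma)$ the sum of $\pm f(\Gamma_1)g(\Gamma_2)$ over all edges $e$ and splittings $\Gamma\setminus e=\Gamma_1\sqcup\Gamma_2$ in which $e$ joins the two parts.

These BD algebras are $s\mathcal{RG}$ and $s\mathcal G$. They are the completed symmetric algebras on duals of connected graphs. Gluing of legs is the transpose of cutting, which fixes the multiplicities in [U, §9]. We omit the unit here and in $\mathcal F$, as [U] does for $L$. The maps $\rho,\theta$ extend by $1\mapsto1$.

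Let $s\mathcal G'$ consist of the plain cochains with $f(\Gamma)\in\hbar^{c(\Gamma)-1}k[[\hbar^2]]$. It contains every graph up to a power of $\hbar$. Identifying $\gamma$ with $\hbar^2$, define
$$(\pi f)(\Gamma)=\hbar^{1-c(\Gamma)}f(\bar\Gamma).$$
The formulas above show that $s\mathcal G'$ is closed under $D$, the bracket and the product $\hbar fg$. It is therefore a BD algebra with parameter $\hbar^2$.

The map $\Gamma\mapsto\bar\Gamma$ commutes with splitting, contracting and cutting. For cutting, the powers of $\hbar$ agree because $\hbar^{1-c}\hbar^\epsilon=\gamma^\epsilon\hbar^{1-c-\epsilon}$. Hence $\pi$ is a BD map for this structure.

## 3. Two lemmas

For structures $X$ on finite label sets, write
$$\int_X=\sum_n\frac1{n!}\sum_{X\text{ on }\{1,\dots,n\}}.$$
We use two counting rules for summands that are invariant under relabelling.

1. Integrating over structures with an ordered splitting is a double integral. This holds because $\binom{m+n}m/(m+n)!=1/(m!\,n!)$.
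2. A marked unordered pair of labels may be given fixed extra names $a,b$, at the cost of a factor $\frac12$. This holds because $\binom{n+2}2/(n+2)!=1/(2\,n!)$.

Every observable has a unique expansion $I=\int_p[p;I_p]$ with $I_p\in U_p$ equivariant under relabelling. Suppose that $I$ is even and supported on stable types. Put
$$Z(x)=\bigotimes_{p\in x}I_p,\qquad w(\Gamma)=[x/E;\ \omega_{e_1}\cdots\omega_{e_r}Z(x)],\qquad\Phi_I(f)=\int_\Gamma f(\Gamma)\,w(\Gamma),$$
where $E=(e_1,\dots,e_r)$. The integrand does not depend on the order of $E$, and each edge set is counted once.

Gluing preserves $\sum_{p\in x}(2o-2+|H|)$, and each vertex contributes at least one to this sum. So only finitely many graphs contribute to each type.

Let $S$ be the cochain that equals $1$ on one-vertex graphs without edges and $0$ elsewhere. Clearly $\Phi_I(S)=I$.

**Lemma 3.** *In both the ribbon and the plain case, if $DI+\frac12\{I,I\}=0$, then $\Phi_I$ is a BD map.*

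*Proof.* Since $Z$ is even, $w(\Gamma_1\sqcup\Gamma_2)=w(\Gamma_1)w(\Gamma_2)$. By rule 1, $\Phi_I$ is multiplicative.

By (2), $\Delta w(\Gamma)=\sum_e\mu^{\epsilon(e)}w(x,(e,E))$, summed over pairs of legs. A graph with a marked pair of legs is the same as a graph with a marked edge. Hence
$$\Delta\Phi_I(f)=\Phi_I(\kappa f).$$

By rules 1 and 2, the coefficient of the master equation at a stable type $x$ on $H$ is
$$d_0Z(x)=-\frac12\sum_{y:\ y/\{a,b\}=x}\omega_{ab}Z(y),\tag{3}$$
where $y$ runs over configurations of stable types on $H\sqcup\{a,b\}$. Those with one type come from $\Delta I$, and those with two from $\frac12\{I,I\}$. By the Leibniz rule, (3) then holds for every configuration $x$ of stable types.

Apply this inside $w(\Gamma)$. Moving $d_0$ past the $r$ contractions, and then moving $\omega_{ab}$ back to the front, produces two equal signs. Thus
$$d_0w(\Gamma)=-\frac12\sum_y w\big(y,(\{a,b\},E)\big).$$
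By rule 2, $d_0\Phi_I(f)=-\Phi_I(\partial f)$. So $\Phi_I$ is a multiplicative chain map. ∎

Now let $x$ be a ribbon configuration. Define $\tau_x:U_x\to U_{\bar x}$ by
$$\tau_x\Big(\bigotimes_hu^h\Big)=\sum_i\bigotimes_hu^h_{\,i(h^-)\,i(h^+)}.$$
Here $i$ runs over all maps from the set of free boundaries to $\{1,\dots,N\}$, and $h^-,h^+$ are the free boundaries before and after $h$.

For a type $p$, put $L[p;t]=[\bar p;\tau_pt]$. This replaces each word by its trace and each $\nu_\lambda$ by $N$, and attaches the factor $\hbar^{o(p)}$. It is the quantized LQT map of [U, §8.2].

**Lemma 4.** *The map $L$ preserves differentials and brackets, and satisfies $L(ab)=\hbar L(a)L(b)$ and $L(\gamma a)=\hbar^2L(a)$. For every even $I\in\mathcal F$ supported on stable types, $L\Phi_I\pi=\Phi_{LI}$ on $s\mathcal G'$.*

*Proof.* The Kronecker deltas in $\omega$ keep exactly those index maps $i$ that descend to the glued surface. Therefore
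$$\omega_e\tau_x=\tau_{x/e}\,\omega_e,\tag{4}$$
and $\omega_e\tau_x=0$ if $e$ is not allowed. By (2) and (4), $L$ commutes with $\Delta$. It clearly commutes with $d_0$.

A connected sum has loop number $o_1+o_2+1$, and a handle adds $2$. This gives the two product rules. By (1), $L$ then preserves brackets.

The coefficients of $LI$ are $(LI)_q=\sum_{\bar p=q}\tau_pI_p$. Hence $Z_{LI}(x')=\sum_{\bar x=x'}\tau_xZ_I(x)$. Applying (4) at each edge of a plain graph $\Gamma'$ gives
$$w_{LI}(\Gamma')=\sum_{\bar\Gamma=\Gamma'}\hbar^{1-c(\Gamma)}L\,w_I(\Gamma).$$
Multiply by $f(\Gamma')$ and integrate. ∎

## 4. Proof of Theorem 1

Let $I_0$ be the Hamiltonian of $\mathcal C$. It is a sum of cyclic words of length at least three, and the $A_\infty$-relations say that $d_0I_0+\frac12\{I_0,I_0\}=0$. A *quantization* is a solution $I\in\mathcal F$ of the master equation, of degree $3-d$ and without constant terms, whose $o=0$ part is $I_0$. It is supported on stable types.

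**(a)** By Lemma 4, $LI$ solves the master equation. Its $o=0$ part is the symmetrized Hamiltonian of $M_N(A)$, which by definition is the Hamiltonian of $\mathfrak{gl}_NA$. Put $\rho=\Phi_I$ and $\theta=\Phi_{LI}$. The two lemmas give the untwisted assertions.

The cochain $DS+\frac12\{S,S\}$ is supported on connected graphs with one edge $e$, where its value is $1-S(\Gamma/e)$. This vanishes unless $\Gamma$ has no legs. Cochains supported on legless graphs are central, so we may twist by $S$. The four maps preserve brackets and match the four twisting elements. They therefore remain chain maps after twisting.

**(c)** Cochains supported on graphs whose vertices all have $o=0$ form BD subalgebras. Indeed, if $\Gamma/e$ or $\Gamma\setminus e$ has this property, so does $\Gamma$. On these subalgebras $\Phi_I$ depends only on $I_0$. The proof of Lemma 3 uses (3) only at types with $o=0$, where it is the classical master equation. So both lemmas apply with $I=I_0$.

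**(b)** Assign *weights* as follows, where $o(x/E)$ is the total loop number and $\Gamma^*$ is the cochain dual to $\Gamma$.

| Element | Weight |
|---|---|
| observable $[p;t]$ | $o(p)$ |
| plain cochain $\hbar^j\Gamma^*$ | $j+o(x/E)$ |
| ribbon cochain $\gamma^j\Gamma^*$ | $2j+c(\Gamma)-1+o(x/E)$ |

The four maps, $d_0$ and $\partial$ preserve weight. Brackets add weights, and $\Delta,\kappa$ raise weight by one. So the parts of positive weight in the four corners are dg Lie ideals, and the quotients form a commutative square of dg Lie algebras.

These quotients are the same in (a) and (c). They are the cochains on connected trees, the cochains on connected ribbon trees, the cyclic words, and $\widehat{\operatorname{Sym}}\,U_N$. Twist them by the weight-zero parts of the four twisting elements. The last two become cyclic and Chevalley–Eilenberg cochains.

The symmetric algebra on a shifted dg Lie algebra is the free shifted Poisson algebra on it. Applying $\operatorname{Sym}$ to the first three corners therefore gives the Poisson square.

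Each dequantization map is projection to weight zero, followed in the first three corners by inclusion into the symmetric algebra. Since the four maps preserve weight, the four remaining faces commute.

**Degrees.** In the grading of [U], $[p;t]$ has degree $|t|+(3-d)o(p)$, and $\omega$ has degree $d-2$. Thus $|I_p|=(3-d)(1-o(p))$. For connected $\Gamma$ this gives $|w(\Gamma)|=|E|+3-d$, which is the degree assigned to $\Gamma^*$ in [U]. The products in the left column have degree $3-d=|\hbar|$. So all four maps have degree zero. ∎

## 5. Proof of Theorem 2

We recall the definition of $\mathcal F^c$ from [CT, §§3–4]. Let $(K,b,B)$ be the shifted Hochschild complex with Connes' operator. Its Mukai pairing is even, graded symmetric and $b$-closed, and satisfies $\langle Bx,y\rangle=(-1)^{|x|}\langle x,By\rangle$. Put
$$K_-=K((u))/uK[[u]],\qquad Q=b+uB,\qquad\Omega(x,y)=\langle Bx_0,y_0\rangle,$$
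where $x_0$ is the coefficient of $u^0$.

For a bilinear form $\eta$ on $K_-$, let $\Delta_\eta$ act on $\operatorname{Sym}K_-$ by contracting each unordered pair of factors with the symmetrization of $\eta$. Then $\mathcal F^c=(\operatorname{Sym}K_-)[[\gamma]]$ has BD differential $Q+\gamma\Delta_\Omega$. The algebra $\mathcal F^{c,Triv}$ is the same algebra with differential $b$.

Let $\mathcal A$ be the $\gamma$-adically completed tensor product of $\mathcal F^c$ and $\mathcal W$ over $k[[\gamma]]$. On it, put
$$D=Q+\gamma\Delta_\Omega+D_{\mathcal W},\qquad D'=Q+D_{\mathcal W}.$$

**Step 1: $D$ and $D'$ are conjugate.** The splitting is a chain map $s=1+O(u)$. It extends to an isomorphism $(K((u)),b)\to(K((u)),Q)$ that preserves $uK[[u]]$, and so it also acts on $K_-$.

Let $\iota:K_-\cong K[u^{-1}]\to K((u))$ be the inclusion. It commutes with $b$, so $s\iota s^{-1}$ commutes with $Q$. Both are sections of the projection to $K_-$. Hence $h=\iota-s\iota s^{-1}$ takes values in $uK[[u]]$, and
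$$(Qh-hQ)x=uBx_0.$$

The pairing between $uK[[u]]$ and $K_-$ given by
$$r\Big(\sum_{j\ge0}v_ju^{j+1},\ \sum_{j\ge0}y_ju^{-j}\Big)=\sum_j(-1)^j\langle v_j,y_j\rangle$$
is $Q$-closed, because $B$ is self-adjoint. So $\eta(x,y)=r(hx,y)$ satisfies
$$\eta(Qx,y)+(-1)^{|x|}\eta(x,Qy)=-\Omega(x,y).$$

The operator $P=\gamma\Delta_\eta$ therefore has degree zero and satisfies $[P,Q]=-\gamma\Delta_\Omega$. It commutes with $\Delta_\Omega$ and with $D_{\mathcal W}$. Thus
$$e^PD=D'e^P.\tag{5}$$

**Step 2: the conjugation lifts to an $L_\infty$-map.** Each $X\in\{D,D',P\}$ fails to be a derivation by $\gamma$ times a biderivation $\beta_X$. By induction,
$$X(a_1\cdots a_n)=\sum_i\pm X(a_i)\prod_{l\ne i}a_l+\gamma\sum_{i<j}\pm\beta_X(a_i,a_j)\prod_{l\ne i,j}a_l.\tag{6}$$

Let $T=\bigoplus_{n\ge1}\operatorname{Sym}^n_{k[[\gamma]]}\mathcal A$ be the symmetric coalgebra, with each summand $\gamma$-adically completed. Let $\hat X$ be the coderivation with Taylor coefficients $X$ and $\beta_X$. Let $X_{\rm lin}$ be the coderivation with the single coefficient $X$. By definition, $\hat D$ and $\hat D'$ encode the dg Lie structures of $(\mathcal A,D)$ and $(\mathcal A,D')$.

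Each term of $\hat P$ either shortens a word or contains a factor $\gamma$. So $e^{\hat P}$ converges, and it is a coalgebra automorphism of $T$.

Let $M$ be the coalgebra map on $T[\gamma^{-1}]$ with Taylor coefficients
$$a_1\odot\cdots\odot a_n\longmapsto\gamma^{1-n}a_1\cdots a_n .$$
It is invertible, since its first coefficient is the identity. Both $M\hat X$ and $X_{\rm lin}M$ are coderivations along $M$, and by (6) they have the same Taylor coefficients. So they are equal. In particular, $Me^{\hat P}=\operatorname{Sym}(e^P)M$. Conjugating (5) by $M$ now gives
$$e^{\hat P}\hat D=\hat D'e^{\hat P}.$$
This identity holds on $T$ itself, since $T$ has no $\gamma$-torsion.

Finally, $\operatorname{Sym}(s^{-1})\otimes1$ is an algebra isomorphism that carries $D'$ to $b+D_{\mathcal W}$. Composing it with $e^{\hat P}$ gives the required $L_\infty$-isomorphism.

Its Taylor coefficients, and those of its inverse, act on the $\mathcal W$-factors only by multiplying them. So it also restricts to an isomorphism of the uncompleted tensor products. ∎

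## 6. The remaining clauses of the printed cube theorem

### What fails as printed

**The domain of $\pi$.** In [U, §9.3], $\pi$ is extended by zero on monomials outside $s\mathcal G'$. Then $\pi(\hbar S)=0$, while $\theta(\hbar S)=\hbar LI$. The extended square does not commute unless $LI=0$.

**Constants.** The classical corners in [U] omit the constants and the $\nu_\lambda$. Take linear $a,b,c$ with $\omega(a,b)=1$ and $\omega(a,c)=0$. Then $\{a,bc\}=c$, so setting $\{a,b\}=0$ violates the Leibniz rule. This is why we keep constants.

The reduced cube still commutes as a diagram of complexes. Indeed, trees have legs and $L$ preserves the number of letters, so constants can be discarded afterwards.

**Functoriality.** The cubic Hamiltonian of a graded commutative Frobenius algebra of odd dimension is its own quantization. To see this, note that $\Delta I_0=\nu\ell$ for a linear word $\ell$. At $N=1$ we have $LI_0=0$, so $\hbar\ell=L\Delta I_0=0$.

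Now take the strict cyclic inclusion $F:H^*(S^3)\to H^*(S^1\times S^2)$, which respects these quantizations. Let $c,a,b$ be dual to the classes of degrees $0,1,2$. Then $\{(a),(bc)\}=\pm(c)$, but $F^*(a)=0$ and $F^*(c)\ne0$. So $F^*$ does not preserve brackets.

**Independence of the skeleton.** In [U, §6.3], a finite skeleton is any subcategory with finitely many objects whose inclusion is an equivalence. Take two objects, with all four Hom spaces equal to $R=H^*(S^3)$. Proposition 5(i) below quantizes this category by pullback from $R$.

Both a single object and the whole category are skeleta. At $N=1$ they give $C^*(\mathfrak{gl}_1R)$ and $C^*(\mathfrak{gl}_2R)$. The first has one generator in each of the degrees $1$ and $-2$, so it vanishes in degree $3$. The second has $C^*(\mathfrak{gl}_2)$ as a retract, so its $H^3$ is nonzero.

**The quantum inverse limit.** We have $L(\nu_\lambda)=N$, and restriction from rank $N+1$ to rank $N$ fixes constants. So the maps $L$ do not define the map to $\varprojlim_N\mathcal O$ that Theorem J of [U] refers to.

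### What is true

The whole cube is plainly natural under strict cyclic isomorphisms that preserve $I$. The next proposition covers more general functors.

**Proposition 5.** *Let $F:\mathcal C\to\mathcal D$ be a strict cyclic functor.*

*(i) If $F$ is bijective on each Hom space, then $F^*$ is a BD map on $\mathcal F$. If also $F^*I_{\mathcal D}=I_{\mathcal C}$, it induces a map of the left faces of the cubes.*

*(ii) If $F$ is injective on objects, it induces a map of the reduced classical squares, as squares of dg algebras.*

*Proof.* On ribbon cochains, put $(F^*f)(\Gamma)=f(F\Gamma)$. This commutes with all operations and preserves $S$. On observables, $F^*[x;t]$ is the sum over all lifts of the colouring of the free boundaries, with $t$ pulled back.

(i) Here $F^*$ preserves $\omega$ on each pair of opposite Hom spaces. The lifts of $x$ for which $e$ is allowed are exactly the lifts of $x/e$. This is the analogue of (4). As in Lemma 4, it gives $F^*\Delta=\Delta F^*$ and $F^*w(\Gamma')=\sum_{F\Gamma=\Gamma'}w(\Gamma)$. Hence $F^*\rho=\rho F^*$. Finally, $F^*$ preserves products and weight.

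(ii) Root a ribbon tree at a leg. Its amplitude is an iterated composite of the operations $m_n$, paired with the input at the root. Strict cyclic functors preserve such expressions, so $\rho$ is natural on trees. Traces of nonempty words commute with restriction to a subalgebra, so $L$ is natural. So is $\pi$, and hence so is $\theta=L\rho\pi$. ∎

By (i), the left faces for two full skeleta both receive a map from the left face for their union. This is the comparison diagram of [U, §10.1].

The large $N$ statement follows from the argument of Loday and Quillen [LQ].

**Proposition 6.** *Let $\mathcal C$ be unital, and let $Cyc_+$ be its complex of nonempty cyclic words.*

*(i) The classical LQT map $\widehat{\operatorname{Sym}}(Cyc_+)\to\varprojlim_NC^*(\mathfrak{gl}_NA)$ is a quasi-isomorphism.*

*(ii) For every $N$, the closed $k[[\hbar]]$-subalgebra generated by traces is quasi-isomorphic, by inclusion, to the twisted complex $\mathcal O$.*

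*Proof.* We use the fundamental theorems of invariant theory [W]. For $V=k^N$, the $\mathfrak{gl}_N$-invariants of $V^{\otimes n}\otimes V^{*\otimes m}$ vanish unless $m=n$. For $m=n$ they are spanned by the complete pairings, which are independent if $n\le N$.

The units of $\mathcal C$ give a subalgebra $\mathfrak h=\bigoplus_\lambda\mathfrak{gl}_N$ of $\mathfrak{gl}_NA$. Write $C_N=C^*(\mathfrak{gl}_NA)$. Applying the theorems to each summand of $\mathfrak h$ shows that $\widehat{\operatorname{Sym}}(Cyc_+)\to C_N^{\mathfrak h}$ is surjective, and bijective in polynomial degrees at most $N$.

Write $C_N=C_N^{\mathfrak h}\oplus R_N$, where $R_N$ collects the nontrivial representations. The Casimir operator is invertible on $R_N$. It is also null-homotopic, by Cartan's formula. So $R_N$ is acyclic.

The towers $C_N^{\mathfrak h}$, $C_N$ and $C_N/C_N^{\mathfrak h}$ have surjective transition maps, so passing to the limit gives (i).

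For (ii), $\omega$ and $LI$ are $\mathfrak h$-invariant. The quantum differential therefore preserves the decomposition $C_N^{\mathfrak h}[[\hbar]]\oplus R_N[[\hbar]]$. The second summand is complete and acyclic modulo $\hbar$, so it is acyclic. ∎
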